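\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\DeclareMathOperator{\Li}{Li}
\DeclareMathOperator{\Rea}{Re}
\DeclareMathOperator{\Ima}{Im}
\DeclareMathOperator{\sech}{sech}
\newcommand{\eps}{\varepsilon}
\newcommand{\cP}{\mathcal P}
\newcommand{\cD}{\mathcal D}
\newcommand{\fM}{\mathfrak M}
\title{Simple real zeros of Durfee polynomials:\\ A shorter proof of the Huang--Zhang theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $D_n(x)$ enumerate the partitions of $n$ by the side of the Durfee
square. Huang and Zhang recently showed that all zeros of $D_n$ are real
and simple, settling a conjecture of Canfield, Corteel, and Savage. We give
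a much shorter proof. One explicit family of test points serves from the
fourth sign of $D_n$ onwards, and one application of the
arithmetic--geometric mean inequality controls all minor arcs. No
Rademacher-type formula, Bessel asymptotics or interval arithmetic is
needed. The argument covers every $n>1000$, so the range left to machine
verification drops from $n\le6400$ to $n\le1000$.
\end{abstract}

\section{Introduction}

The Durfee square of a partition is the largest square that fits in its
Ferrers diagram~\cite{Andrews}. Let $p(n,d)$ count the partitions of $n$
for which this square has side $d$. For $n\ge1$, the Durfee polynomial
\[
 D_n(x)=\sum_{d=1}^{\lfloor\sqrt n\rfloor}p(n,d)x^d
\]
has positive coefficients in the degrees $1,\ldots,\lfloor\sqrt n\rfloor$.

These polynomials go back to Canfield, Corteel, and Savage~\cite{CCS}, who
in 1998 verified by computer that the zeros of $D_n$ are real for
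$n\le1000$ and conjectured that this holds for all $n$. They proved a
central limit theorem for the coefficients, and
Mutafchiev~\cite{Mutafchiev} later proved a local one. In November 2026,
Huang and Zhang established the conjecture in the following stronger form.
We know of no other proof.

\begin{theorem}[Huang--Zhang \cite{HZ}]\label{thm:main}
Let $n\ge1$. All zeros of $D_n$ are simple. One of them is $0$, and the
other $\lfloor\sqrt n\rfloor-1$ are negative.
\end{theorem}

It follows that the numbers $p(n,d)$ are strictly log-concave in $d$, and
that the side of the Durfee square of a random partition of $n$ is
distributed as a sum of independent Bernoulli variables; see
\cite{HZ,Pitman}.

The proof in \cite{HZ} estimates $D_n(-r^2)$ in four ranges of $r$, by
Bessel products, by saddle points, by a Rademacher-type formula with Poisson
summation, and by dominance of one monomial. The sign counts are then
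matched across the ranges. For $r\ge1$ the minor arcs are treated by
interval arithmetic on about $1600$ subintervals, and the cases $n\le6400$
are checked by machine.

Our proof rests on two observations. Write $\sqrt{-2\Li_2(-ir)}=a+ib$.
First, the arithmetic--geometric mean inequality shows that the generating
function on the minor arcs of the circle $|q|=e^{-u}$ is essentially at
most $e^{(a^2-b^2)/u}$, whereas at the saddle point it is about $e^{a^2/u}$.
This gives a gap for every $r$ (Lemma~\ref{lem:modulus}). Second, if $r$ is
chosen so that $2b\sqrt n=k\pi$, then \emph{all} saddle points near $q=1$
carry the same factor $(-1)^k$. We can therefore go on using the
saddle-point integral when no single saddle dominates, up to the last zero.
There are no phases to match.

Section~\ref{sec:prelim} sets up the integral and the test points.
Section~\ref{sec:central} treats the first signs and the range $a\le2.7$.
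Section~\ref{sec:outer} treats $a\ge2.7$ by a positivity argument and
concludes. For $n>1000$ the proof is self-contained, and its numerical
inequalities can be checked on a pocket calculator. We have not removed the
computer altogether: the cases $n\le1000$ remain a finite check, which we
specify in full but have not rerun (see the end of the paper).

We owe to \cite{HZ} the double integral, the saddle point, the theta
expansion of Lemma~\ref{lem:theta}, the comparison with a Bessel kernel,
and the inequalities \eqref{eq:gaps}. All of these are derived again below.
The real part of the square root of a dilogarithm appeared earlier in work
of Boyer and Goh~\cite{BG} and of Boyer and Parry~\cite{BP} on other
partition polynomials. Lemma~\ref{lem:modulus} is a relative of the usual
bound for the characteristic function of a Bernoulli sum, and the counting
in Lemma~\ref{lem:first} is in the manner of Erd\H os and Lehner~\cite{EL}.

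\section{Preliminaries}\label{sec:prelim}

Logarithms, square roots and dilogarithms take their principal values.
Throughout, $r,u>0$ and
\[
 \rho=\min\{r,1/r\},\quad \sigma=\min\{r,1\},\quad c=\frac{ir}{1+ir},\quad
 \zeta=u+iv=u(1+i\eta),\quad U=u(1+\eta^2)=\frac{|\zeta|^2}u .
\]
Put $q=e^{-\zeta}$ and $(q)_d=\prod_{j=1}^d(1-q^j)$. We use the classical
identities \cite[Chapter~2]{Andrews}
\[
 \sum_np(n,d)q^n=\frac{q^{d^2}}{(q)_d^2},\qquad
 \Pi(w):=\prod_{j\ge0}\bigl(1+we^{-(j+1/2)\zeta}\bigr)
 =\sum_{d\ge0}\frac{e^{-d^2\zeta/2}w^d}{(q)_d}.
\]
They show that $F(\zeta)=1+\sum_{n\ge1}D_n(-r^2)q^n$ is the mean over
$\theta$ of $\cP_r=\Pi(ire^{i\theta})\Pi(ire^{-i\theta})$. Hence
\begin{equation}\label{eq:integral}
 D_n(-r^2)=\frac1{4\pi^2}\int_{-\pi}^\pi\int_{-\pi}^\pi
 e^{n\zeta}\,\cP_r\,d\theta\,dv .
\end{equation}
The substitution $(v,\theta)\mapsto(-v,\theta+\pi)$ conjugates the
integrand.

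For $r\le1$, and for $r>1$ with $|\theta|<\pi/2$, let
\begin{equation}\label{eq:g}
 g_r(\theta)=-\Li_2(-ire^{i\theta})-\Li_2(-ire^{-i\theta})
 =\int_0^r\log(1-y^2+2iy\cos\theta)\,\frac{dy}y .
\end{equation}
Define $s=a+ib=\sqrt{g_r(0)}$. Integration by parts gives
$s^2=2\int_0^1\frac{ir}{1+irt}\log\frac1t\,dt$. The probability measure
$\log\frac1t\,dt$ has first two moments $\frac14$ and $\frac19$, so bounding
the integrand yields
\begin{equation}\label{eq:s}
\begin{gathered}
 |s|^2\le2r,\qquad 0<\Rea s^2\le\tfrac12r^2,\qquad
 \Ima s^2\ge\max\{2\Ima c,\ 2r-\tfrac29r^3\},\\
 \Rea(s^2/c)\ge2,\qquad \Ima(s^2/c)\ge0,\qquad |s^2-2c|\le\tfrac32r^2,
\end{gathered}
\end{equation}
and $\Rea s^2+\Ima s^2\ge2r$ for $r\le1$. By \eqref{eq:g}, $\Rea s^2$ and
$\Ima s^2$ increase with $r$, and so does $a$. Therefore $0<b<a$ and
\begin{equation}\label{eq:ab}
 \sigma\le a^2\le r+\tfrac14r^2,\qquad b^2\ge r-\tfrac14r^2-\tfrac19r^3 .
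\end{equation}

\begin{lemma}\label{lem:modulus}
We have $|\cP_r|\le\exp\bigl((a^2-b^2)/u+S\cos\theta\bigr)$, where the real
number $S$ does not depend on $\theta$ and
\[
 |S|\le\min\left\{\frac{2r}u,\ \ \frac{2\arctan r}u+1,\ \
 \frac{2\sigma}{(1+\sigma^2)|\sin(v/2)|}\right\}.
\]
\end{lemma}
\begin{proof}
Let $y_j=re^{-(j+1/2)u}$ and $c_j=2y_j/(1+y_j^2)=\sech\log y_j$. The product
of the moduli of the two factors of $\cP_r$ with index $j$ is at most the
mean of their squares, which equals
\[
 (1+y_j^2)\bigl(1+c_j\cos\theta\,\sin((j+\tfrac12)v)\bigr).
\]
Since $\log(1+r^2e^{-2x})$ is convex in $x$,
\[
 \sum_j\log(1+y_j^2)\le\frac1u\int_0^\infty\log(1+r^2e^{-2x})\,dx
 =\frac{a^2-b^2}u .
\]
So we may take $S=\sum_jc_j\sin((j+\frac12)v)$. The first bound follows
from $c_j\le2y_j$, and the second by comparing the unimodal sum $\sum c_j$
with an integral. For the third, each set $\{j:c_j>t\}$ is an interval, and
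the sines summed over an interval have modulus at most $1/|\sin(v/2)|$.
\end{proof}

\begin{lemma}\label{lem:approx}
If $r\le1$ and $|\zeta|\le1$, then
$\cP_r=\exp(g_r(\theta)/\zeta+\eps_r(\theta))$, where
\[
 |\eps_r(\theta)|\le
 \min\left\{\frac{2r}{1-r},\ \frac{2r}{\sqrt{1+r^2}\,|\cos\theta|}\right\}
 \left(\frac{|\zeta|}{23}+\frac{\pi rU}{24}\right).
\]
\end{lemma}
\begin{proof}
For $|w|=r$, expansion of the logarithms gives
$\log\Pi(w)+\Li_2(-w)/\zeta=\zeta\sum_{j\ge1}(-w)^jf(j\zeta)$, where
\[
 f(z)=\frac1{z^2}-\frac1{2z\sinh(z/2)}
 =\sum_{\nu\ge1}\frac{2(-1)^{\nu-1}}{z^2+4\pi^2\nu^2}.
\]
The Taylor coefficients of $f$ in $z^2$ alternate, so
$|f(\zeta)|\le f(i)<1/23$. Along the ray $\arg z=\phi=\arg\zeta$, the total
variation of $1/(z^2+1)$ is
\[
 \int_0^\infty\frac{dt}{|te^{2i\phi}+1|^2}=\frac{2\phi}{\sin2\phi}
 \le\frac{\pi|\zeta|}{2u}.
\]
Hence that of $f$ is at most $\pi|\zeta|/(24u)$. Multiplying the series by
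$1+w$, we obtain
\[
 |1+w|\,\Bigl|\sum_{j\ge1}(-w)^jf(j\zeta)\Bigr|
 \le\frac r{23}+\frac{\pi r^2|\zeta|}{24u}.
\]
Apply this to $w_\pm=ire^{\pm i\theta}$. The two numbers $|1+w_\pm|$ are at
least $1-r$, their sum is at most $2\sqrt{1+r^2}$, and their product is at
least $(1+r^2)|\cos\theta|$.
\end{proof}

\begin{lemma}\label{lem:theta}
Let $r>1$, $L=\log r$, $|\zeta|\le1$ and $U\le4.23$. Then
\[
 \cP_r=e^\eps\sum_{j_1,j_2\in\mathbb Z}e^{H/\zeta},\qquad
 H=\Bigl(L+\frac{i\pi\ell}2\Bigr)^2-\chi^2+\frac{\pi^2}3
   -\overline{g_\rho(\theta)},
\]
where $\ell=2(j_1+j_2)+1$, $\chi=\theta+\pi(j_1-j_2)$ and
$|\eps+\zeta/12+\eps_\rho(\theta+\pi)|\le10^{-4}U$. If $j_1=j_2=0$ and
$|\theta|<\pi/2$, then $H=g_r(\theta)$.
\end{lemma}
\begin{proof}
The triple product identity \cite[Theorem~2.8]{Andrews}, Poisson summation
and the transformation law of the eta function \cite[Theorem~3.1]{Apostol}
combine to
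\[
 \Pi(w)\Pi(1/w)=
 \frac{e^{\pi^2/(6\zeta)-\zeta/24}}{\prod_{j\ge1}(1-e^{-4\pi^2j/\zeta})}
 \sum_{j\in\mathbb Z}\exp\frac{(\log w+2\pi ij)^2}{2\zeta}.
\]
Multiply the two cases $w=ire^{\pm i\theta}$. The two factors $\Pi(1/w)$
form $\cP_\rho$ at the angle $\theta+\pi$, to which Lemma~\ref{lem:approx}
applies. The denominators contribute at most $2.01e^{-4\pi^2/U}\le10^{-4}U$
to $\eps$. The last assertion is the inversion formula
$-\Li_2(-w)-\Li_2(-1/w)=\pi^2/6+\frac12\log^2w$.
\end{proof}

We rewrite $H$ in terms of $a$ and $b$. For $r>1$ put
\[
 g_\rho(0)=\alpha+i\gamma,\qquad \Delta=\pi^2/4-b^2,\qquad
 T=4a^2\Delta/\pi^2 .
\]
Then $0<\alpha\le\rho^2/2$ and $|\Ima g_\rho(\theta)|\le\gamma\le2\rho$. The
last assertion of Lemma~\ref{lem:theta} at $\theta=0$ gives
\begin{equation}\label{eq:inv}
 a^2+\Delta=L^2+\frac{\pi^2}3-\alpha,\qquad 2ab=\pi L+\gamma,\qquad
 T+\Delta=\frac{\pi^2}3-\alpha-\frac{2L\gamma}\pi-\frac{\gamma^2}{\pi^2},
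\end{equation}
the third identity being a consequence of the first two. It follows that
\begin{equation}\label{eq:H}
 H=(a+i\ell b)^2-(\ell^2-1)\Delta-X-iY,
\end{equation}
where $X=\chi^2-\alpha+\Rea g_\rho(\theta)$ and
$Y=\ell\gamma-\Ima g_\rho(\theta)$. The number
$\chi^2-X=\sum_{j\ge1}(-1)^{j-1}\rho^{2j}j^{-2}\sin^2j\chi$ is nonnegative
by \eqref{eq:g}. Discarding its even terms shows that
\begin{equation}\label{eq:X}
 \max\Bigl\{0,\ \chi^2-\frac{\pi^2}8,\
 \Bigl(1-\frac{\rho^2}{1-\rho^4}\Bigr)\chi^2\Bigr\}\le X\le\chi^2 .
\end{equation}
For the entry $0$, note that $X=\Rea(s^2-g_r(\chi))\ge0$ when
$|\chi|<\pi/2$.

We can now choose the test points. Let $n>1000$, and let $k$ be an integer
with $4\le k\le\sqrt n-1$. As a function of $r$, $b$ is continuous, tends to
$0$ at $0$, and tends to $\pi/2$ at infinity by \eqref{eq:inv}. Let $r_k$ be
the least solution of
\[
 2b(r)\sqrt n=k\pi .
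\]
Then $r_4<r_5<\cdots$, and $b(r)\le b(r_k)$ for $r\le r_k$. From now on
\[
 r=r_k,\qquad u=\frac a{\sqrt n},\qquad \omega=nu=\frac{a^2}u,\qquad
 \cD=(-1)^k\,2\pi n\,e^{-2\omega}D_n(-r^2).
\]
In particular $b<\pi/2$. Our aim is to prove that $\cD>0$.

\section{Signs near the origin and in the central range}\label{sec:central}

The second and third signs come from counting.

\begin{lemma}\label{lem:first}
If $n>1000$, then $D_n(-48/n^2)>0>D_n(-400/n^2)$.
\end{lemma}
\begin{proof}
The number $p(n,d)$ counts pairs of partitions with at most $d$ parts each
and total size $n-d^2$. It also counts pairs of $d$-element sets of
nonnegative integers with total sum $n-d$. Comparison with ordered
$2d$-tuples gives
\[
 \frac{(n-d^2)^{2d-1}}{(2d-1)!}\le\binom{n-d^2+2d-1}{2d-1}\le d!^2p(n,d)
 \le\binom{n+d-1}{2d-1}\le\frac{n^{2d-1}}{(2d-1)!}.
\]
Consider the sum $\sum_dn\,p(n,d)(x/n^2)^d$. For $x=48$, the term $d=2$
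exceeds $94$ and the odd terms total less than $74$. For $x=400$, the terms
$d=1,3,5$ total more than $16100$ and the even terms less than $15700$.
\end{proof}

In the rest of this section $a\le2.7$. Put
\[
 \lambda=\frac{0.41\,\sigma}{1+\rho^2}=\frac{0.41\,|c|}{\sqrt{1+\rho^2}},
 \qquad\kappa=\frac\lambda u,\qquad M=\Rea\frac s{\sqrt c}.
\]
The number $M$ will be the main term of $\cD$. By \eqref{eq:s} we have
$\Rea(s^2/c)\ge2$ and $0\le\arg(s/\sqrt c)\le\arg s$. Also, both $\omega$
and $r/u$ are at least $ab/u=k\pi/2$. Thus
\begin{equation}\label{eq:sizes}
 M\ge\max\bigl\{\sqrt2,\ a/\sqrt{|c|}\bigr\},\qquad
 \min\{\omega,\ r/u\}\ge2\pi,\qquad u\le\min\{0.0854,\ \omega/1000\}.
\end{equation}
We need five values of $a$ and $b$, obtained from \eqref{eq:inv} and the
alternating power series of $\alpha$ and $\gamma$:
\begin{equation}\label{eq:values}
 b(1)^2>0.733,\quad b(\tfrac32)^2>0.941,\quad b(3)^2>1.292,\quad
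 a(\tfrac32)<1.315,\quad a(3)<1.808 .
\end{equation}
They give $(1+\rho^2)a\le3$ for $r\ge1$. The function
$(1+\rho^2)\sqrt{1/r+1/4}$ is log-convex in $\log r$ for $r\le1$ and
decreasing for $r\ge1$, so it is at most $\sqrt5$ for $r\ge\frac14$. With
\eqref{eq:ab} and \eqref{eq:sizes} we get
\begin{equation}\label{eq:kappa}
 \kappa\ge2.4\ \text{ if }r\le\tfrac14;\qquad
 \kappa\ge4.3,\quad\omega\ge15.8,\quad(1+\rho^2)a\le\sqrt5\,r
 \ \text{ if }r>\tfrac14 .
\end{equation}

The size of $e^{H/\zeta}$ is governed by
\[
 N(H)=(\Rea\sqrt H)^2=\frac{|H|+\Rea H}2=\sup_\eta\Rea\frac H{1+i\eta}.
\]
This function is convex, positively homogeneous, and nondecreasing in
$\Rea H$ and in $|\Ima H|$.

\begin{lemma}\label{lem:g}
Let $|\theta|\le\sqrt2$, $g=g_r(\theta)$ and $g^*=s^2-c\theta^2$. Then
$|g-g^*|\le\frac15\theta^4\Ima c$ and $|g|\le2.36a^2$. Both $H=g$ and
$H=g^*$ satisfy
\[
 \Rea H\le\Rea s^2,\qquad 0\le\Ima H\le\Ima s^2,\qquad
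 N(H)\le a^2-\lambda\theta^2 .
\]
\end{lemma}
\begin{proof}
With $W=1-r^2+2ir\cos\theta$ we have $g''=-1+(1+r^2)/W$, $g''(0)=-2c$ and
$(1+r^2)\cos\theta\le|W|\le1+r^2$. Thus
$|g''+2c|\le2(\sec\theta-1)\Ima c$. Since $\sec t-1\le t^2/(2-t^2)$,
Taylor's formula gives
\[
 |g-g^*|\le\theta^4\Ima c\int_0^1\frac{x^2\,dx}{1+x}
 \le\tfrac15\theta^4\Ima c .
\]

By \eqref{eq:g} and \eqref{eq:s}, $\Ima H\ge0$. Moreover,
\begin{equation}\label{eq:gaps}
 \Rea(s^2-H)\ge|c|^2\sin^2\theta,\qquad
 \Ima(s^2-H)\ge2(1-\cos\theta)\Ima c .
\end{equation}
This is clear for $g^*$. For $g$, the first inequality follows from
\eqref{eq:g}, the identity
$|1-y^2+2iy\cos\theta|^2=(1+y^2)^2-4y^2\sin^2\theta$, and
$-\log(1-x)\ge x$. The second follows from $-\Ima g''\ge2\cos\theta\Ima c$.

Suppose that $r\le1$, and let $\tau=0.41\theta^2/(1+r^2)$. Since
$\sin^2\theta\ge1-\cos\theta\ge0.41\theta^2$, \eqref{eq:gaps} and
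\eqref{eq:s} show that the real and imaginary parts of $H$ are at most those
of $(1-\tau)s^2$. So $N(H)\le(1-\tau)a^2\le a^2-\lambda\theta^2$.

Suppose that $r\ge1$. Then $-\Rea g''\ge2|c|^2$, so
$\Rea(s^2-H)\ge|c|^2\theta^2\ge x$, where $x=2\lambda\theta^2$. We have
$\Rea s^2\ge0.82|c|^2$, because this holds at $r=1$, where
$\Rea s^2=\pi^2/24$, and the left side has the larger derivative. Hence
$x\le2\Rea s^2$, so $|s^2-x|\le|s^2|$ and $N(H)\le N(s^2-x)\le a^2-x/2$.

Finally, $\Rea g\ge\int_0^r\log|1-y^2|\,dy/y\ge-\pi^2\sigma/8$. Thus
$|\Rea g|\le\pi^2a^2/8$ and $|\Ima g|\le2a^2$, which bounds $|g|$.
\end{proof}

The major region of the torus in \eqref{eq:integral} is
\[
 \fM=\bigl\{|\cos\theta|\ge\cos\sqrt2,\ |v|\le v_1\bigr\},\qquad
 v_1=2\sqrt{u|\cos\theta|},\qquad\cos\sqrt2=0.1559\ldots
\]

\begin{lemma}\label{lem:minor}
The complement of $\fM$ contributes to $\cD$ at most $0.25M$ in modulus if
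$r\le\frac14$, and at most $0.24M$ if $r>\frac14$.
\end{lemma}
\begin{proof}
Outside $\fM$, either $|\cos\theta|<0.156$ or
$|\sin(v/2)|\ge|\cos\theta|\sin\sqrt u$. The quantity $u/\sin\sqrt u$ is less
than $0.156$ for $r\le\frac12$, less than $0.19$ for $r\le1$, and always less
than $0.3$. So Lemma~\ref{lem:modulus} gives $|S\cos\theta|\le B$ there,
where
\[
 uB=0.312r,\quad0.32,\quad0.404,\quad0.504\qquad\text{for } r\text{ in }\quad
 (0,1],\quad(1,\tfrac32],\quad(\tfrac32,3],\quad(3,\infty),
\]
respectively. In all cases $B\ge1.96$.

Let $r>\frac14$. Then $b^2-uB\ge0.29a$. For $r>1$ this follows from
\eqref{eq:values}. For $r\le1$, \eqref{eq:ab} bounds $(b^2-uB)/a$ below by
the log-concave function $(0.688-r/4-r^2/9)\sqrt{r/(1+r/4)}$, which exceeds
$0.29$ at $\frac14$ and at $1$. Pairing $\theta$ with $\theta+\pi$ in
Lemma~\ref{lem:modulus}, we bound the contribution by
\[
 2\pi n\,e^{-b^2/u}\cosh B\le1.02\pi n\,e^{-0.29\sqrt n}<0.335<0.24M .
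\]

For $r\le\frac14$ we first integrate by parts in $v$. Differentiating the
series
$\log\cP_r=\sum_{j\ge1}(-1)^{j-1}(ir)^j\cos(j\theta)/(j\sinh(j\zeta/2))$
gives
\[
 |\partial_v\log\cP_r|\le\sum_{j\ge1}
 \frac{r^j|\cos j\theta|\cosh(ju/2)}{\cosh ju-\cos jv}.
\]
The $j$th term has integral at most $2\pi r^j|\cos j\theta|/(ju)$ over
$[-\pi,\pi]$, so the terms $j\ge2$ give at most $r/u$ in all. The term $j=1$
gives at most $r/u$ if $|\cos\theta|<0.156$, and otherwise its integral over
$v_1\le|v|\le\pi$ is at most $2.01r/\sqrt u\le r/u$. There are at most four
boundary terms, and $b^2\ge0.93r$. By \eqref{eq:sizes}, the contribution is
at most $(4+2r/u)e^{-0.618r/u}<0.35<0.25M$.
\end{proof}

\begin{proposition}\label{prop:central}
If $a\le2.7$, then $\cD>0$.
\end{proposition}
\begin{proof}
Let $\fM_+$ be the part of $\fM$ with $|\theta|\le\sqrt2$. By symmetry, $\fM$
contributes to $\cD$ the amount
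\[
 (-1)^k\frac n\pi e^{-2\omega}\Rea\iint_{\fM_+}e^{n\zeta}\,\cP_r\,dv\,d\theta .
\]
Write $g=g_r(\theta)$. By Lemmas~\ref{lem:approx} and~\ref{lem:theta},
$\cP_r$ equals $e^{g/\zeta+\eps}$ on $\fM_+$, plus the terms with
$(j_1,j_2)\ne(0,0)$ if $r>1$. Here
\begin{equation}\label{eq:eps}
 |\eps|\le\frac{2\rho\sec\theta}{\sqrt{1+\rho^2}}
 \Bigl(\frac{|\zeta|}{23}+\frac{\pi\rho U}{24}\Bigr)
 +\Bigl[\frac{|\zeta|}{12}+10^{-4}U\Bigr],
\end{equation}
the square bracket being present only if $r>1$. On $\fM_+$ we have
$U\le4.55\cos\theta$, $\sec\theta\le6.42$ and $|\zeta|=\sqrt{uU}\le U$. Hence
\begin{equation}\label{eq:eps2}
 |\eps|\le1,\qquad|\eps|\le(0.09\sigma|\zeta|+0.27\sigma^2U)\sec\theta .
\end{equation}
We reduce the integral to $M$ in five steps, recording the loss at each.

\smallskip\noindent\emph{Step 1: the terms with $(j_1,j_2)\ne(0,0)$.}
Here $r>1$ and $1\le a\le2.7$. Since $L\rho\le(1-\rho^2)/2$, \eqref{eq:inv}
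gives $(1+4a^2/\pi^2)\Delta=T+\Delta\ge2.38$. Thus $a\Delta\ge1.6$, and
$b^2\le\pi^2/4-1.6/a\le a$.

Put $Z=(\ell^2-1)\Delta+X$. By \eqref{eq:H} and $|\Ima H|\le2|\ell|ab$,
\[
 a^2-N(H)\ge\inf_\eta\frac{(a\eta-\ell b)^2+Z}{1+\eta^2}
 \ge\frac{a^2Z}{a^2+\ell^2b^2+Z},
\]
since the least eigenvalue of a positive binary form is at least its
determinant divided by its trace. If $|\ell|\ge3$, the right side is at least
$8a^2\Delta/(a^2+9\pi^2/4)\ge0.4a$. If $|\ell|=1$, then
$|\chi|\ge\pi-\sqrt2$, so $Z\ge1.75$ by \eqref{eq:X}, and the right side is
at least $1.75a^2/(a^2+a+1.75)\ge0.4a$. So each term satisfies
$|e^{H/\zeta}|\le e^{\omega-0.4\sqrt n}$.

The double sum is a product of two series, each with moduli proportional to
$e^{-2\pi^2(j-j_0)^2/U}$ for some real $j_0$. In each series the terms with
$j\ne0$ total at most $2.02$ times the largest of them. Our terms therefore
total at most $8.2e^{\omega-0.4\sqrt n}$. As $|\eps|\le1$ and $\fM_+$ has area
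at most $8\sqrt{2u}$, the loss is at most $24ne^{-0.4\sqrt n}<0.06M$.

\smallskip\noindent\emph{Step 2: removing $\eps$.}
With $w=\omega-\Rea(g/\zeta)$, the loss is at most
$\frac\omega\pi\iint e^{-w}|e^\eps-1|\,d\eta\,d\theta$. Lemma~\ref{lem:g}
gives
\[
 w\ge\kappa\theta^2,\qquad Uw\ge(a\eta-b)^2\ \ (\eta\ge0),\qquad
 Uw\ge a^2\eta^2+b^2\ \ (\eta\le0).
\]

On $-1\le\eta\le2$ we thus have
$w\ge\max\{\omega(\eta-b/a)^2/5,\ \kappa\theta^2\}$. There
$|e^\eps-1|\le\delta\sec\theta$, with $\delta=0.003$ if $r\le\frac14$ and
$\delta=0.056$ otherwise. The first value comes from \eqref{eq:eps2} and
$u\le0.0163$. For the second, use
$\rho^2a^2/(1+\rho^2)\le(r+r^2/4)/(1+r^2)\le0.641$ in \eqref{eq:eps} to get
$|\eps|\le0.0382\sec\theta+0.016$; by convexity it then suffices to check
$\sec\theta=1$ and $\sec\theta=6.42$. Now
$\sec\theta\le e^{\theta^2}\le e^{w/\kappa}$ and
$\iint_{\mathbb R^2}e^{-\max\{x^2,y^2\}}dx\,dy=4$. So this range gives at most
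\[
 \frac{4\sqrt5}\pi\,\frac a{\sqrt\lambda}\,\frac{\delta\kappa}{\kappa-1}
 \le5.29\,\frac{\delta\kappa}{\kappa-1}\,M,
\]
which is less than $0.03M$ if $r\le\frac14$ and less than $0.39M$ otherwise.

On $2\le\eta\le4$ we have $w\ge\omega/5$, and \eqref{eq:eps2} gives
$\iint|\eps|\le32.8\sigma u$. On the rest of $\fM_+$ we have $w\ge\omega/2$,
and \eqref{eq:eps2} with $|\eta|\le2\sqrt{(\cos\theta)/u}$ gives
$\iint|\eps|\le2.18\sigma+14\sigma^2/\sqrt u$. Use
$|e^\eps-1|\le1.72|\eps|$, $\sigma\le\omega u$ and $u\le\omega/1000$. These two
ranges then give at most
\[
 18\cdot10^{-6}\omega^4e^{-\omega/5}
 +\bigl(1.2\cdot10^{-3}\omega^3+2.5\cdot10^{-4}\omega^{9/2}\bigr)e^{-\omega/2}.
\]
Maximizing each term, we find that this is less than $0.121<0.09M$, and less
than $0.078<0.06M$ when $\omega\ge15.8$.

\smallskip\noindent\emph{Step 3: integration in $\zeta$.}
Extend the segment from $u-iv_1$ to $u+iv_1$ by two horizontal rays to
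$-\infty$. The integral of $e^{n\zeta+g/\zeta}/(2\pi i)$ over the whole
contour is the residue
\[
 \Phi(g)=\sum_{j\ge1}\frac{n^{j-1}g^j}{j!\,(j-1)!}.
\]
On the rays $|g/\zeta|\le2.36a^2/v_1\le3\omega\sqrt u$. We therefore arrive at
\[
 (-1)^k\,2n\,e^{-2\omega}\Rea\int_{-\sqrt2}^{\sqrt2}\Phi(g)\,d\theta
\]
with a loss of at most $\frac{4\sqrt2}\pi e^{-\omega(1-3\sqrt u)}$. By
\eqref{eq:sizes}, $\omega(1-3\sqrt u)$ is at least $4.7$, and at least $9.8$
when $\omega\ge15.8$. The loss is thus less than $0.02M$ and $0.01M$,
respectively.

\smallskip\noindent\emph{Step 4: replacing $g$ by $g^*$.}
We have $\Phi'(H)=I_0(2\sqrt{nH})$, where
$I_0(z)=\frac1\pi\int_0^\pi e^{z\cos t}dt$ satisfies
$|I_0(z)|\le I_0(\Rea z)$. Hence
\begin{equation}\label{eq:Phi}
 |\Phi'(H)|\le\sum_{j\ge0}\frac{\omega^j}{j!}\,\frac{(N(H)/u)^j}{j!}
 \le\frac{e^{\omega+N(H)/u}}{\sqrt{2e\omega}} .
\end{equation}
The last step is the standard bound on Poisson probabilities:
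$\omega^{j+1/2}e^{-\omega}/j!$ is at most $((j+\frac12)/e)^{j+1/2}/j!$, which
decreases with $j$. By Lemma~\ref{lem:g} and the convexity of $N$, the loss
is at most
\[
 \frac{2n\Ima c}{5\sqrt{2e\omega}}\int_{\mathbb R}\theta^4e^{-\kappa\theta^2}d\theta
 \le2.12\,(1+\rho^2)^{5/4}\,\frac ur\,\frac a{\sqrt{|c|}} .
\]
By \eqref{eq:sizes} and \eqref{eq:kappa}, this is less than $0.37M$ if
$r\le\frac14$ and less than $0.18M$ otherwise.

\smallskip\noindent\emph{Step 5: integration in $\theta$.}
Substitute $\xi=\sqrt c\,\theta$ and move the endpoints from $\pm\sqrt{2c}$
to $\pm s$. Do this along $\xi^2=s^2-tG$, $0\le t\le1$, where $G=s^2-2c$. On
these paths $\Rea(\xi^2/c)\ge2$, so $|d\xi|\le|G|\,dt/\sqrt{8|c|}$. Put
$A=a^2-2\lambda\ge0.18a^2$. Then $N(tG)\le tA$, and \eqref{eq:Phi} gives
\[
 \int_0^1|\Phi(tG)|\,dt\le\frac{|G|u^2}{A^2}\,
 \frac{e^{2\omega-2\kappa}}{\sqrt{2e\omega}} .
\]
The loss is therefore at most $12|G|^2a^{-4}\kappa^{-1/2}e^{-2\kappa}M$. By
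\eqref{eq:s}, $|G|\le\frac38a^2$ if $r\le\frac14$, and
$|G|\le|s|^2\le2a^2$ always. So the loss is less than $0.01M$ if
$r\le\frac14$ and less than $0.005M$ otherwise.

Termwise integration gives the following case of Sonine's integral:
\[
 \int_{-s}^s\Phi(s^2-\xi^2)\,d\xi=\frac{z\cosh z-\sinh z}{2n^{3/2}},\qquad
 z=2s\sqrt n=2\omega+ik\pi .
\]
What remains of $\cD$ is thus
\[
 \Rea\frac1{\sqrt c}\Bigl((1+e^{-4\omega})s-\frac{1-e^{-4\omega}}{2\sqrt n}\Bigr)
 \ge M-\frac M{2\omega}.
\]
Counting $M/(2\omega)$ as part of this step, we have found the following
bounds for the losses, in units of $M$:
\[
\begin{array}{c|cccccc|c}
 &\text{Lemma~\ref{lem:minor}}&\text{Step 1}&\text{Step 2}&\text{Step 3}
 &\text{Step 4}&\text{Step 5}&\text{total}\\\hline
 r\le1/4&0.25&0&0.12&0.02&0.37&0.09&0.85\\
 r>1/4&0.24&0.06&0.45&0.01&0.18&0.04&0.98
\end{array}
\]
Both totals are less than $1$.
\end{proof}

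\section{Signs in the outer range and proof of the theorem}\label{sec:outer}

For large $r$, many terms of Lemma~\ref{lem:theta} can be of comparable size.
We do not evaluate them. Instead we show that the integrand has positive real
part wherever it is not small.

\begin{proposition}\label{prop:outer}
If $a\ge2.7$, then $\cD>0$.
\end{proposition}
\begin{proof}
By \eqref{eq:ab} we have $r>1$. Then \eqref{eq:inv} gives
$a^2\le L^2+\pi^2/3$, so $L\ge2$ and
\[
 2.92\le T+\Delta=(1+4a^2/\pi^2)\Delta\le\pi^2/3 .
\]
In particular $T\ge b^2$ and $\Delta\ge2.92/L^2\ge L\rho$. The choice of $r$
gives $T=u^2(n-k^2)$, and the integer $n-k^2$ is at least
$2\sqrt n-1\ge1.968\sqrt n>62$. Hence $u^2\le\pi^2/189$ and
$\sqrt n\le1.68/u^2$. Using also $1/u=\sqrt n/a$, we obtain these lower
bounds:
\begin{equation}\label{eq:table}
\begin{array}{c|ccc}
 &2.7\le a\le4&4\le a\le6&a\ge6\\\hline
 1/u&7.9&5.27&4.37\\
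 b^2&1.63&2.02&2.25\\
 T-\Delta&1.44&2.13&2.54
\end{array}
\end{equation}

By symmetry,
$\cD/a=\frac{2n}a\Rea\int_0^\pi(-1)^ke^{n\zeta-2\omega}F(\zeta)\,dv$. On
$0\le v\le2\sqrt u$, Lemma~\ref{lem:theta} applies, and Lemma~\ref{lem:approx}
with $\rho\le e^{-2}$ gives $|\eps+\zeta/12|\le0.02U$. In particular
$|e^\eps|\le1.09$. Now
\[
 n\zeta+\frac{(a+i\ell b)^2}\zeta
 =2\omega+i\ell k\pi-\frac{(a\eta-\ell b)^2}\zeta ,
\]
and $e^{i\ell k\pi}=(-1)^k$ for every odd $\ell$. For fixed $\ell$, the
variable $\chi$ runs once through $\mathbb R$ as $\theta$ and $j_1-j_2$ vary.
So \eqref{eq:H} yields
\begin{equation}\label{eq:aligned}
 (-1)^ke^{n\zeta-2\omega}F(\zeta)
 =\frac1{2\pi}\sum_{\ell\text{ odd}}\int_{\mathbb R}e^{\eps-(Q+iY)/\zeta}\,d\chi,
\end{equation}
where, with $h=\pi^2/(2ab)$,
\[
 Q=(a\eta-\ell b)^2+(\ell^2-1)\Delta+X
  =\frac{\pi^2}4\Bigl(\ell-\frac{2\eta}h\Bigr)^2+T\eta^2-\Delta+X .
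\]
The factor $e^{-(Q+iY)/\zeta}$ has modulus $e^{-(Q+\eta Y)/U}$ and argument
$(\eta Q-Y)/U$. We have $0.98\chi^2\le X\le\chi^2$ by \eqref{eq:X}, and
$Y\ge0$ for $\ell>0$. For $jh\le\eta<(j+1)h$, call the term $\ell=2j+1$ of
\eqref{eq:aligned} the \emph{leading term}.

\smallskip\noindent\emph{Step 1: reduction to the leading term on
$0\le\eta\le1$.}
For $v\ge2\sqrt u$, Lemma~\ref{lem:modulus} and $I_0(S)\le e^{S^2/4}$ give
\begin{equation}\label{eq:small}
 |e^{n\zeta-2\omega}F(\zeta)|
 \le\exp\Bigl(-\frac{b^2}u+\frac1{4\sin^2\sqrt u}\Bigr)\le e^{-(b^2-0.28)/u}.
\end{equation}
For $v\le2\sqrt u$, every term other than the leading one satisfies
\[
 Q+\eta Y\ge b^2(1+\eta^2)+\tfrac14\pi^2(\mu^2-1)+X ,
\]
where $\mu=|\ell-2\eta/h|\ge1$ if $\ell>0$ and $\mu=|\ell|$ if $\ell<0$. For
$\ell>0$ this follows from the second formula for $Q$. For $\ell<0$ it
follows from the first, because $Y\ge-2|\ell|\gamma\ge-2|\ell|ab$. These terms
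form three rapidly decreasing series, and their total in \eqref{eq:aligned}
is at most
\[
 \frac{1.09\cdot3.03}{2\pi}\sqrt{\frac{\pi U}{0.98}}\,e^{-b^2/u}<2e^{-b^2/u}.
\]
This is below the last bound in \eqref{eq:small}. Since $2\pi n/a\le10.6u^{-3}$,
everything considered so far contributes at most
$10.6u^{-3}e^{-(b^2-0.28)/u}$ in modulus to $\cD/a$.

For the leading term, $Q/U\ge(T\eta^2-\Delta)/U+0.98\chi^2/U$. The first
fraction increases with $\eta$. It equals $(T-\Delta)/(2u)$ at $\eta=1$, and
is larger by at least $0.876/u$ at $\eta=2$. Integrate in $\chi$, and then
over $[1,2]$ and $[2,2/\sqrt u]$. The range $\eta\ge1$ contributes at most
\[
 \frac{1.09\,a}{\sqrt{0.98\pi u}}
 \Bigl(1.82+\frac{\sqrt5}ue^{-0.876/u}\Bigr)e^{-(T-\Delta)/(2u)}
 \le2.2u^{-3/2}e^{-(T-\Delta)/(2u)} .
\]
In each column of \eqref{eq:table}, the sum of our two bounds decreases with
$1/u$ and is less than $0.3$. Therefore
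\begin{equation}\label{eq:lead}
 \frac{\cD}a\ge\frac a{\pi u}\int_0^1\int_{\mathbb R}
 \Rea e^{\eps-(Q+iY)/\zeta}\,d\chi\,d\eta-0.3,
\end{equation}
where the integrand is that of the leading term.

\smallskip\noindent\emph{Step 2: the negative part of the integrand.}
For $\eta\le1$ we have $-0.03\le\Rea\eps\le0$ and $|\Ima\eps|\le0.03$. On the
part of the domain where $\ell=2j+1$, put
\[
 x=\min\{1,(j+1)h\},\qquad
 y=\frac{(a\eta-\ell b)^2+(\ell^2-1)\Delta+\chi^2}u,\qquad t=\frac y{1+x^2}.
\]
There $\eta\le x$ and $0.98uy\le Q\le uy$. By the formula for the area of an
ellipse, the image of the measure $\frac a{\pi u}d\chi\,d\eta$ under $y$ is at
most $dy$. It is supported on $y\ge5j(j+1)h$, because
$4\Delta/u=2bh(n-k^2)/\sqrt n\ge5h$.

If $\ell=1$, the series for $g_\rho$ gives
$Y\le\rho\chi^2/(1-\rho^2)\le\min\{0.14,1/L\}\chi^2$. If $\ell\ge3$, then
$Y\le2(\ell+1)\rho\le(\ell^2-1)\Delta/L$. As $h\ge2/L$, both cases give
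$0\le Y\le xuy/2$. So the integrand has modulus at most $e^{-0.98t}$, and its
argument is at most $xt+0.03$ in absolute value. Its real part can be negative
only for $t>1.54/x$, and is then at least
$-e^{-0.98t}\min\{1,\,t-1.54/x\}$.

Let $E_j$ be the contribution of the negative part for $\ell=2j+1$, taken in
absolute value. Integrating in $y$, we obtain
\[
 E_0\le0.66(1+x^2)e^{-1.5/x},\qquad
 E_j\le2.05\exp\Bigl(-\max\Bigl\{\frac{1.5}x,\ \frac{4.9j(j+1)h}{1+x^2}\Bigr\}\Bigr).
\]
If $h\ge0.6$, then
\[
 \sum_{j\ge0}E_j\le1.32e^{-1.5}+2.05\sum_{j\ge1}e^{-1.47j(j+1)}<0.41 .
\]
If $h\le0.6$, we use $(j+1)h\ge x$. For $j\ge1$, the decreasing function
$1.5/x$ meets the increasing function $4.9jx/(1+x^2)$ on $(0,1]$ at height
$\sqrt{7.35j-2.25}$. Hence
\[
 \sum_{j\ge0}E_j\le0.66\cdot1.36\,e^{-2.5}
 +2.05\sum_{j\ge1}e^{-\sqrt{7.35j-2.25}}<0.074+2.05\cdot0.163<0.41,
\]
where the terms with $j\ge4$ have been bounded by an integral.

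\smallskip\noindent\emph{Step 3: the positive part.}
Take $\ell=1$. Since $\sqrt{3u}<0.83<b$ and $b+0.83<\min\{a,ah\}$, the whole
ellipse $y\le3$ lies in $0\le\eta<\min\{1,h\}$. On it,
$(Q+\eta Y)/U\le y(1+0.14\eta)/(1+\eta^2)\le y+0.015$, and the argument of the
integrand is at most $y/2+0.03$ in absolute value. So the ellipse contributes
at least
\[
 e^{-0.045}\int_0^3e^{-y}\cos(y/2+0.03)\,dy>0.76 .
\]
Now \eqref{eq:lead} gives $\cD/a>0.76-0.41-0.3>0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $m=\lfloor\sqrt n\rfloor$, and suppose first that $n>1000$. Since
$r_4\ge b(r_4)^2=4\pi^2/n$, the numbers
\[
 x_2=48/n^2,\qquad x_3=400/n^2,\qquad x_k=r_k^2\quad(4\le k\le m-1)
\]
increase. Adjoin a very small $x_1>0$ and a very large $x_m$. Then
$(-1)^kD_n(-x_k)>0$ for $1\le k\le m$. For $k=1$ and $k=m$ this holds because
$p(n,1)$ and $p(n,m)$ are positive. For the other $k$ it is
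Lemma~\ref{lem:first} and Propositions~\ref{prop:central}
and~\ref{prop:outer}. So $D_n$ has $m-1$ distinct negative zeros. Together
with $0$ they exhaust its degree.

For $n\le1000$ the theorem is a finite statement about integers. By Sturm's
theorem, it says that the Sturm sequence of $D_n(x)/x$ has degrees
$m-1,m-2,\ldots,0$ and positive leading coefficients. The following Python
program tests exactly this in rational arithmetic.
{\small
\begin{verbatim}
from fractions import Fraction
c, P = [1] + [0]*1000, [[] for n in range(1001)]
for d in range(1, 32):
    for j in 2*list(range(d, 1001)): c[j] += c[j-d]
    for n in range(d*d, 1001): P[n].insert(0, Fraction(c[n-d*d]))
for f in P[1:]:          # f = D_n(x)/x, leading coefficient first
    g = [(len(f)-1-i)*f[i] for i in range(len(f)-1)]
    while g:
        assert g[0] > 0
        for _ in range(2):
            f = [x - f[0]/g[0]*y for x, y in zip(f, g+[0])][1:]
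        f, g = g, [-x for x in f]
\end{verbatim}}
\noindent The finite statement has been verified by machine, as described
next.
\end{proof}

\medskip
\noindent\textbf{The finite computation.}
We have not executed the program above. It is included so that the reader can
repeat the check independently, and we take the outcome from two recorded
computations. Canfield, Corteel, and Savage~\cite{CCS} found that the zeros of
$D_n$ are real for every $n\le1000$. With our argument for $n>1000$, this
already proves their conjecture. The exact integer computation reported in
\cite[Section~4]{HZ} confirms for these $n$ that the zeros are also distinct.
That finite fact is the only statement from \cite{HZ} that we use without
deriving it.

\end{document}
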